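\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb P}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\La}{\Lambda}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Tor}{\operatorname{Tor}}

\title[Cubics and subspace arrangements]{Sharp bounds for linear subspaces in cubics and for syzygies of subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

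\begin{document}

\begin{abstract}
We show that in a cubic hypersurface of slice rank $r$, over any field, the linear subspaces of minimal codimension meet in codimension at most $\binom{r+2}{2}$. This value is attained for every $r$. We also find the exact order of growth in $r$ of the maximum of each graded Betti number of an intersection of linear ideals of height $\le r$. In particular, the largest possible number of generators of degree $d$ has order $r^{\lfloor (d+1)^2/4\rfloor}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional vector space over a field $\k$, and let $S=S(V^*)$ be the ring of polynomials on $V$. The slice rank $\rk(f)$ of a form $f\in S$ is the least dimension of a subspace $P\sub V^*$ with $f\in (P)$. We write $\PP_f$ for the set of subspaces attaining this minimum, and $L_f$ for their sum. Thus the largest linear subspaces of the hypersurface $f=0$ meet in codimension $\dim L_f$. For $r\ge 1$ set
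$$c(r):=\sup\{\dim L_f \mid \deg f=3,\ \rk(f)=r\},$$
where the number of variables is arbitrary.

Kazhdan and Polishchuk \cite{KP} studied this quantity in connection with Galois descent of the slice rank. They proved that $c(r)=O(r^4)$ and $c(2)=6$. Polishchuk and Wang \cite[Theorem A and Proposition 3.3]{PW} obtained
$$\binom{r+2}{2}\le c(r)\le r^2+\frac{(r+1)^2}{4}+r.$$
They also showed that $10\le c(3)\le 12$, and asked for the exact values when $r$ is small. Our first result gives all the values.

\medskip

\noindent
{\bf Theorem A}. {\it Over any field, $c(r)=\binom{r+2}{2}$ for every $r\ge1$.}

\medskip

The upper bound in \cite{PW} rests on the fact, proved there, that an intersection of linear ideals of height $\le r$ has at most $r^2$ quadratic generators. Our second result finds the correct replacement of $r^2$ in every degree and at every step of the minimal free resolution. Write $\beta_{i,j}(M)=\dim\Tor^S_i(M,\k)_j$, and for $j>i\ge 1$ set
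$$\epsilon(i,j):=\max_{1\le e\le j-i}\ e(j+1-e).$$

\medskip

\noindent
{\bf Theorem B}. {\it Let $j>i\ge 1$. There are constants $C_j,C'_j>0$, depending only on $j$, with the following properties.

\noindent
(i) Let $I=\bigcap_s (P_s)^{\mu_s}$, where $(P_s)$ is any nonempty collection of subspaces of linear forms with $\dim P_s\le r$, and the $\mu_s\ge 1$ are arbitrary. Then
$$\beta_{i,j}(S/I)\le C_j\, r^{\epsilon(i,j)}.$$

\noindent
(ii) If $\k$ is infinite, then for all large $r$ there is such an ideal, with all $\mu_s=1$, for which $\beta_{i,j}(S/I)\ge C'_j\, r^{\epsilon(i,j)}$.}

\medskip

Since $\epsilon(1,d)=\lfloor (d+1)^2/4\rfloor$, the maximal numbers of generators of degrees $2,3,4,5,\ldots$ grow like $r^2,r^4,r^6,r^9,\ldots$. For arrangements of coordinate subspaces an elementary branching argument gives the bound $r^d$, so these are far from extremal once $d\ge3$. Part (i) applies in particular to any variety swept out by linear spaces of codimension $\le r$.

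The closest earlier work on Theorem B, besides \cite{PW}, is due to Caviglia and De Stefani. In \cite{CDS1} they bound the Betti numbers of an arbitrary radical ideal in terms of the largest height $h$ of its minimal primes. Their bounds are doubly exponential in the degree; for instance, a prime has at most $h^{2^{d+1}-3}$ generators of degree $d$. In \cite{CDS2} they find the sharp bound for unmixed radical ideals in the strand $j=i+1$.

Theorem A has combinatorial relatives. Szemer\'edi and Petruska \cite{SP} conjectured the bound $\binom{r+2}{2}$ for the size of the union of the minimum transversals of a $3$-uniform hypergraph with transversal number $r$. K\'ezdy and Lehel \cite{KL} proved this asymptotically, and Gy\'arf\'as and Lehel \cite{GL} proved the same bound for the order plus the size of a $\tau$-critical graph. We borrow two ideas from that subject. Counting on a general subspace comes from the proofs of Bollob\'as-type inequalities by Lov\'asz \cite{L} and Frankl \cite{F}. Playing the growth of a sum of subspaces against the shrinking of their intersection goes back to Hajnal \cite{H}.

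The proofs of the two theorems share only Lemma \ref{general-lem}. We do not determine the best constants in Theorem B, nor the exact analog of $c(r)$ for forms of degree $\ge 4$ (see Remark \ref{KP-rem} for its finiteness).

\section{Syzygies of intersections of linear ideals}

\subsection{General sections}

General points and subspaces are always taken over $\ov{\k}$.

\begin{lemma}\label{general-lem}
Let $E$ be a finite-dimensional space of forms on a vector space, let $M$ be a linear subspace, and let $\mu\ge 1$. For a subspace $U\sub M$, let $\rho(U)$ be the codimension in $E$ of the space of forms vanishing to order $\ge\mu$ along $U$. Then for a general $U\sub M$ of dimension $t$ one has
$$\rho(U)\ge\min(\rho(M),t).$$
\end{lemma}

\begin{proof}
Choose points of $M$ one at a time, imposing vanishing to order $\ge\mu$ at each. Until the remaining forms vanish to this order along all of $M$, the next point can be chosen to impose a new condition. This gives one $U$ with the required property, and $\rho$ is lower semicontinuous on the Grassmannian.
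\end{proof}

\subsection{Bound on the number of variables}

In this subsection $\k$ is algebraically closed and $\dim V>2r$. Given a subspace $U\sub V$ of dimension $2r$, put $A=S(U^\perp)$. Then $S=A[x_1,\ldots,x_{2r}]$, where the linear forms $x_i$ restrict to a basis of $U^*$. For an ideal $J$, let $\Phi_eJ$ be the $A$-module of elements of $J$ having degree $\le e$ in $x_1,\ldots,x_{2r}$. It does not depend on the choice of the $x_i$. Set
$$N_e:=\binom{2r+e}{e}.$$
Although $\Phi_eI$ may have elements of arbitrarily large degree, it is controlled by only $N_e$ variables.

\begin{prop}\label{variables-prop}
Let $I=\bigcap_s(P_s)^{\mu_s}$ be a finite intersection with $\dim P_s\le r$, and let $e\ge 1$. Then there is a subspace $L$, which is a sum of some of the $P_s$, such that $\dim L\le N_e$ and, for general $U$,
$$\Phi_eI=\Phi_eI', \quad\text{where } I'=\bigcap_s(P_s\cap L)^{\mu_s}.$$
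\end{prop}

\begin{proof}
For a finite collection $\CC$ of pairs $(P,\mu)$ with $\dim P\le r$, let $I(\CC)$ be the intersection of the ideals $(P)^\mu$. For a linear map $\phi:\k^{2r+1}\to V$, let $\phi^*\CC$ consist of the pairs $(\phi^*P,\mu)$. Define $h(\CC)$ to be the codimension of $I(\phi^*\CC)_e$ in the space of forms of degree $e$ on $\k^{2r+1}$, for general $\phi$. Thus $0\le h(\CC)\le N_e$.

\medskip

\noindent
{\bf Step 1}. {\it If $I(\CC')\sub I(\CC)$ and $h(\CC')=h(\CC)$, then $\Phi_eI(\CC')=\Phi_eI(\CC)$ for general $U$.}

For general $U$ each $P$ that occurs satisfies $P\cap U^\perp=0$, so $S/(P)^\mu$ is free over $A$. The module $\Phi_eI(\CC)$ is the kernel of the map of free $A$-modules
$$\Phi_eS\to\bigoplus_{(P,\mu)\in\CC} S/(P)^\mu.$$
The fiber of this map at a point $v\in V/U$ is the analogous map for polynomials of degree $\le e$ on the affine space $v+U$. Homogenization identifies these polynomials with forms of degree $e$ on $U+\lan v\ran$. So the generic rank of the map is $h(\CC)$. The same holds for $\CC'$, hence $\Phi_eI(\CC)/\Phi_eI(\CC')$ is a torsion module. It embeds in the torsion-free module $S/I(\CC')$, so it is zero.

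\medskip

\noindent
{\bf Step 2}. {\it Let $L$ be the sum of the subspaces occurring in $\CC$, and let $(P,\mu)$ be any pair with $\dim P\le r$. Put
$$\delta=h(\CC\cup\{(P,\mu)\})-h(\CC),\qquad \delta'=h(\CC\cup\{(P\cap L,\mu)\})-h(\CC).$$
Then $\delta'\ge\delta\ge\min(\delta',r+1)$.}

The first inequality is clear. For the second, fix a general restriction $\phi^*|_L$. It determines both $E=I(\phi^*\CC)_e$ and the zero locus $M$ of $\phi^*(P\cap L)$. The values of $\phi^*$ on a complement to $P\cap L$ in $P$ can still be chosen freely. So the zero locus of $\phi^*P$ is a general subspace of $M$ of dimension $\ge r+1$, and Lemma \ref{general-lem} applies.

\medskip

\noindent
{\bf Step 3}. Start with the empty collection $\CC$, and add pairs $(P_s,\mu_s)$ to it as long as one of them increases $h$ by at least $r+1$. At most $N_e/(r+1)$ pairs are added, so at the end $\dim L\le N_e$. Now every pair $(P_s,\mu_s)$ has $\delta\le r$, hence $\delta=\delta'$ by Step 2. Step 1 gives
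$$\Phi_e\bigl(I(\CC)\cap (P_s)^{\mu_s}\bigr)=\Phi_e\bigl(I(\CC)\cap (P_s\cap L)^{\mu_s}\bigr).$$
Intersecting over all $s$ gives $\Phi_eI=\Phi_eI'$.
\end{proof}

\begin{remark}\label{KP-rem}
In particular $I_e=I'_e$. Let $f$ be a form of degree $d$ and slice rank $r$ over any field. Apply this equality, with $e=d$, to finitely many members of $\PP_f$ spanning $L_f$. For each of them $f\in(P\cap L)$, so $P\sub L$ by minimality. Thus $\dim L_f\le\binom{2r+d}{d}$, a bound of the kind predicted by \cite[Conjecture B]{KP}.
\end{remark}

\subsection{Proof of Theorem B(i)}

Put $p=i-1$. The number $\beta_{i,j}(S/I)=\beta_{p,j}(I)$ depends only on the components of $I$ of degree $\le j$, so we may assume that the intersection is finite. We may then extend scalars and add variables to be in the setting of Proposition \ref{variables-prop}. Choose $U$ for which it holds for $e=1,\ldots,j$, with subspaces $L_1,\ldots,L_j$.

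Give the $x_i$ weight $1$ and $U^\perp$ weight $0$. The initial ideal of $I$ is
$$J=\bigoplus_{e}J^e,\qquad J^e=\Phi_eI/\Phi_{e-1}I\sub A\otimes\k[x]_e,$$
and $\beta_{p,j}(I)\le\beta_{p,j}(J)$. We have $J^0=I\cap A=0$. For $1\le e\le j$ put $Y_e=(L_e+\lan x_1,\ldots,x_{2r}\ran)\cap U^\perp$, so that $\dim Y_e\le N_e$. The corresponding ideal $I'$ is extended from $S(Y_e)[x]$. Therefore $J^e$ is extended from a submodule of $S(Y_e)\otimes \k[x]_e$.

Grade $J^e$ by the degree in $A$. In the Koszul complex of $J$, take homology first with respect to the variables of $A$. This gives
\begin{equation}\label{koszul-eq}
\beta_{p,j}(J)\le\sum_{l=0}^p\sum_{e\ge 1}\binom{2r}{l}\dim\Tor^A_{p-l}(J^e,\k)_{j-l-e}.
\end{equation}
The terms with $e>j-p$ vanish. In the other terms the $\Tor$ group can be computed over $S(Y_e)$, so it is a subquotient of
$${\textstyle\bigwedge}^{p-l}Y_e\otimes S^{j-p-e}Y_e\otimes\k[x]_e.$$
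Hence a term with $e\le j-p-1=j-i$ is at most
$$(2r)^lN_e^{j-l-e+1}\le N_e^{j+1-e}=O(r^{e(j+1-e)}).$$

Finally, let $e=j-p$. For $t\ge 1$ the group $\Tor_t^A(J^e,\k)_t$ is zero, because $J^e$ is a submodule of a free module generated in degree $0$. So only $l=p$ contributes, and it gives at most $(2r)^pN_{j-p}=O(r^j)$. Since $j\le\epsilon(i,j)$, the assertion follows from \eqref{koszul-eq}. \qed

\subsection{Examples}

The following proposition implies Theorem B(ii).

\begin{prop}
Let $\k$ be infinite and $1\le e\le j-i$. For large $r$ there is a finite intersection $I$ of linear ideals of height $r$ with $\beta_{i,j}(S/I)\ge C'_j\,r^{e(j+1-e)}$.
\end{prop}

\begin{proof}
Again put $p=i-1$. For $e=1$, intersect $j-p$ ideals generated by disjoint sets of $r$ variables. The minimal resolution of $I$ is the tensor product of their resolutions, so $\beta_{p,j}(I)\ge\binom{r}{p+1}r^{j-p-1}$.

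Let $e\ge 2$. Put $a=e-1$, $m=j-p-e\ge 1$ and $t=\lceil r/2\rceil$. Take a set $\Gamma$ of $\binom{t+a}{a}+m$ general points of $\P^t(\k)$, with homogeneous coordinates $x_0,\ldots,x_t$. For each $\gamma\in\Gamma$ introduce $\lfloor r/2\rfloor$ new variables. Let $P_\gamma$ be spanned by these and by the linear forms in $x$ vanishing at $\gamma$. Set $I=\bigcap_\gamma(P_\gamma)$.

Evaluation on $\Gamma$ identifies $\k[x]_a$ with a subspace $H\sub\k^\Gamma$ of codimension $m$, which has no nonzero vector supported on $\le m$ points. So $H$ is the kernel of an $m$-row matrix $(\pi_{\alpha\gamma})$ in which any $m$ columns are independent. We may assume that all $\pi_{1\gamma}\neq 0$. For $\Delta\sub\Gamma$ let $H(\Delta)\sub H$ consist of the vectors supported on $\Delta$. Its dimension is $\max(0,|\Delta|-m)$.

Choose $\Delta\sub\Gamma$ of size $m+p+1=j+1-e$, and for each $\gamma\in\Delta$ choose one of its new variables $y_\gamma$. There are at least $C'_jr^{e(j+1-e)}$ such choices. The ideal $I$ is graded by the total degree in $x$ and by the degree in each new variable. So it suffices to show that $\Tor_p^S(I,\k)$ is nonzero in the multidegree of $x_0^a\prod_{\gamma\in\Delta}y_\gamma$, whose total degree is $j$.

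For $\Delta'\sub\Delta$, a product $g(x)\prod_{\gamma\in\Delta'}y_\gamma$ lies in $I$ exactly when $g$ vanishes on $\Gamma\setminus\Delta'$. If $t>p$, no nonzero $g$ of degree $<a$ does so, since its multiples would give $\dim H(\Delta)\ge t+1$. Therefore, in our multidegree, the term of homological degree $l$ in the Koszul complex of $I$ is
$$\bigoplus_{|\Delta'|=m+p+1-l}H(\Delta')\otimes\theta_{\Delta'}\ \sub\ \k^\Delta\otimes{\textstyle\bigwedge}(\theta_\gamma\mid\gamma\in\Delta).$$
Here $\theta_{\Delta'}$ is the product of the exterior generators $\theta_\gamma$, $\gamma\in\Delta'$. The differential is multiplication by $\sum_\gamma\theta_\gamma$. Put $\pi_\alpha=\sum_{\gamma\in\Delta}\pi_{\alpha\gamma}\theta_\gamma$. After rescaling the summands we may assume that the differential is multiplication by $\pi_1$.

Let $(\delta_\gamma)$ be the standard basis of $\k^\Delta$, and consider the nonzero element
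$$z=\sum_{\gamma\in\Delta}\delta_\gamma\otimes(\theta_\gamma\wedge\pi_1\wedge\ldots\wedge\pi_m).$$
Its coefficient at $\theta_{\Delta'}$ is supported on $\Delta'$. This coefficient lies in $H$, because $\pi_\alpha\wedge\pi_1\wedge\ldots\wedge\pi_m=0$ for each $\alpha$. So $z$ is a cycle of homological degree $p$. It is not a boundary, as the term of degree $p+1$ is zero.
\end{proof}

\section{The value of $c(r)$}

\subsection{Some lemmas}

Fix a cubic $f$ of slice rank $r$ over an arbitrary field $\k$. Adding unused variables does not change $\PP_f$, so we assume that $\dim V$ is large. We extend scalars when making general choices, but $\PP_f$ always consists of subspaces defined over $\k$.

For $u,v,w\in V$ we use the quadric $\partial_uf$ and the symmetric trilinear form $T(u,v,w)=\partial_u\partial_v\partial_wf$. In every characteristic,
\begin{align}
f(u+v)&=f(u)+\partial_vf(u)+\partial_uf(v)+f(v), \label{taylor3}\\
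\partial_uf(v+w)&=\partial_uf(v)+T(u,v,w)+\partial_uf(w). \label{taylor2}
\end{align}
For $P\in\PP_f$ put $\La_P=P^\perp$. All the terms above vanish when their arguments lie in $\La_P$.

\begin{definition}
A {\it flat} is an intersection of a nonempty family of subspaces $\La_P$. The smallest flat is $F_\infty=L_f^\perp$. For a flat $F$, define $Q(F)\sub V^*$ by
$$Q(F)^\perp=\{a\in V\mid \partial_af|_F=0\}.$$
For $P\in\PP_f$ set
$$m(F,P)=\dim F/(F\cap\La_P),\qquad q(F,P)=\dim Q(F)/(Q(F)\cap P).$$
The passage from $F$ to $F\cap\La_P$ is a {\it free step} if $m(F,P)>0$ and $q(F,P)=0$. The flat $F$ is {\it closed} if it admits no free step.
\end{definition}

The space $Q(F)$ can only shrink when $F$ shrinks, and $F\sub\La_P$ implies $Q(F)\sub P$. Hence $F\sub Q(F)^\perp$, $\dim Q(F)\le r$, and
\begin{equation}\label{q-eq}
q(F,P)\le\dim Q(F)-\dim Q(F\cap\La_P).
\end{equation}
By \eqref{taylor2}, the linear form $T(\cdot,v,w)$ lies in $Q(F)$ for $v,w\in F$.

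\begin{lemma}\label{step-lem}
Let $F$ be a flat and $P\in\PP_f$. Write $\La=\La_P$, $Q=Q(F)$, $m=m(F,P)$, $q=q(F,P)$, and put $M=(\La\cap Q^\perp)+F$.

\noindent
(i) The subspace $M$ lies in $Q^\perp$ and has codimension $r+q-m$ in $V$. For $v\in F\cap \La$ one has $\partial_vf|_M=0$.

\noindent
(ii) The space $G=\{v\in F/(F\cap\La)\mid \partial_vf|_{\La\cap Q^\perp}=0\}$ has dimension $\le q$.

\noindent
(iii) If $F$ is closed and $\dim G=q$, then $G=F/(F\cap\La)$.
\end{lemma}

\begin{proof}
The subspace $\La\cap Q^\perp$ has codimension $r+q$ and meets $F$ in $F\cap\La$. For $a\in\La\cap Q^\perp$ and $v,w\in F$, formulas \eqref{taylor2} and \eqref{taylor3} give
$$\partial_vf(a+w)=\partial_vf(a),\qquad f(a+v)=\partial_vf(a).$$
This proves (i). It also shows that $f$ vanishes on $\La'=(\La\cap Q^\perp)+\widetilde G$, where $\widetilde G\sub F$ is the preimage of $G$. The subspace $\La'$ is defined over $\k$ and has codimension $r+q-\dim G$, which gives (ii). If $\dim G=q$, then $\La'=\La_{P'}$ for some $P'\in\PP_f$ containing $Q$. For closed $F$ this forces $F\sub\La'$, that is, $F=\widetilde G$.
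\end{proof}

Once a subspace $U\sub V$ is fixed, we set, for any subspace $W\sub V$,
$$D(W)=\{\partial_vf|_U\mid v\in W\}\sub S^2U^*.$$
For $Q\sub V^*$ we denote by $QU^*\sub S^2U^*$ the quadratic part of the ideal generated by $Q|_U$.

\begin{lemma}\label{count-lem}
Let $F$ be a flat, $P\in\PP_f$, and let $R\sub Q\sub Q(F)$ be subspaces. If $U\sub R^\perp$ is a general subspace of dimension $\ge r-\dim R$, then
$$\dim\frac{D(F)+QU^*}{D(F\cap\La_P)+QU^*}\ge m(F,P)-q(F,P).$$
\end{lemma}

\begin{proof}
Let $M$, $m$, $q$ be as in Lemma \ref{step-lem}. Then $M\sub Q^\perp\sub R^\perp$, and $U\cap M$ is a general subspace of $M$ of dimension $\ge m-q$. The denominator vanishes on $U\cap M$. By Lemmas \ref{step-lem}(ii) and \ref{general-lem}, the restriction of $D(F)$ to $U\cap M$ has dimension $\ge m-q$.
\end{proof}

Summing this along a chain of flats, with $R=Q=0$ and $\dim U=r$, and using \eqref{q-eq}, already gives $\dim L_f\le 2r+\binom{r+1}{2}$. This exceeds the value in Theorem A by $r-1$. To remove the excess we work with $\dim U=r-1$ and cut the chain at a suitable closed flat.

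\subsection{Minimal closed flats}

\begin{prop}\label{closed-prop}
Let $F$ be minimal among the closed flats different from $F_\infty$, and let $Q=Q(F)$. Then there is a nonzero subspace $R\sub Q$, defined over $\ov\k$, such that for a general $U\sub R^\perp$ of dimension $r-1$,
$$\dim F/F_\infty\le \dim Q+1+\dim\bigl(D(F)+QU^*\bigr).$$
\end{prop}

\begin{proof}
Call $P\in\PP_f$ {\it outer} if $F\not\sub\La_P$. For such $P$ put $Y_P=F/(F\cap\La_P)$ and $q_P=q(F,P)$. Since $F$ is closed, $q_P\ge1$. For $a\in\La_P$ define
$$K_P(a)=\{v\in Y_P\mid T(a,v,w)=0\text{ for all }w\in F\cap\La_P\},$$
and let $\kappa_P$ be the minimum of $\dim K_P(a)$ over all $\ov\k$-points $a$ of $\La_P$. Choose an outer $P_0$ minimizing $q_P-\kappa_P$, and set
$$\ell=\max(1,\ q_{P_0}-\kappa_{P_0}),\qquad b=\max(1,\ \ell-1).$$
Then $\ell\le q_P$ for every outer $P$.

Put $F_1=F\cap\La_{P_0}$. By the minimality of $F$, there is a chain of free steps
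$$F_1\supset F_2\supset\ldots\supset F_s=F_\infty,\qquad F_{j+1}=F_j\cap\La_{P_j}.$$
All the $P_j$ are outer. With this chain fixed, choose a general pair $(\xi,R)$, where $\xi\in F$ and $R\sub Q$ has dimension $b$. Put $\Sigma=R^\perp$, and note that $F\sub Q^\perp\sub\Sigma$. Let $U\sub\Sigma$ be a general subspace of dimension $r-1$.

Let $R'=R$ if $\ell\ge2$, and $R'=0$ if $\ell=1$. In both cases $\dim R'=\ell-1$. Define
$$F'=\{v\in F\mid T(\cdot,v,\xi)\in R'\},\qquad F'_j=F'\cap F_j.$$
Since $T(\cdot,v,\xi)\in Q$ for $v\in F$, we have
\begin{equation}\label{cost-eq}
\dim F/F'\le\dim Q-\ell+1.
\end{equation}
By \eqref{taylor2}, for $v\in F'$ the quadric $\partial_vf|_\Sigma$ is invariant under translation by multiples of $\xi$. This will make up for the missing dimension of $U$. We write $\ov\xi$ for the image of $\xi$ in $Y_P$.

\begin{claim}\label{first-claim}
$\dim\bigl(D(F)+QU^*\bigr)/D(F'_1)\ge \dim F/F_1-\ell$.
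\end{claim}

\begin{proof}[Proof of the claim]
Take $P=P_0$, drop $P$ from the notation, and put $m=\dim Y$. By Lemma \ref{count-lem},
$$\dim \bigl(D(F)+QU^*\bigr)/\bigl(D(F'_1)+QU^*\bigr)\ge \max(0,m-q).$$
This proves the claim if $q=1$. So assume $q\ge 2$; then $b<q$. Put $\kappa'=\min(\kappa,m-1)$. As $\ell\ge q-\kappa$ and $\ell\ge 1$, it is enough to show that
\begin{equation}\label{extra-eq}
\dim\bigl(D(F'_1)+QU^*\bigr)/D(F'_1)\ge\kappa'.
\end{equation}
We may assume $\kappa'\ge1$.

The subspace $C=(\La\cap\Sigma)+F$ has codimension $\le r-m$ in $\Sigma$. Since $b<q$, some $x\in Q$ is nonzero on $\La\cap\Sigma$. Let $Z\sub C$ be the locally closed cone on which $x\ne0$ and $\partial_wf=0$ for all $w\in F'_1$. For $a\in\La\cap\Sigma$, $v\in F$ and $w\in F'_1$, we have
$$\partial_wf(a+v)=T(a,v,w),\qquad x(a+v)=x(a).$$
The first expression vanishes whenever the class of $v$ lies in $K(a)+\lan\ov\xi\ran$. Because $\xi$ is general, for general $a\in\La\cap\Sigma$ either $K(a)=Y$ or $\ov\xi\notin K(a)$. In both cases $\dim(K(a)+\lan\ov\xi\ran)\ge\kappa'+1$. Splitting $C\simeq(\La\cap\Sigma)\oplus Y$, we see that $Z$ has codimension $\le m-\kappa'-1$ in $C$.

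Now $U\cap C$ is a general subspace of $C$ of dimension $\ge m-1$, so $\dim(U\cap Z)\ge\kappa'$. The restrictions of linear forms to $U\cap Z$ therefore span a space of dimension $\ge\kappa'$. As $x$ has no zeros on $Z$, the same is true for the quadrics in $xU^*$. But $D(F'_1)$ vanishes on $U\cap Z$, and \eqref{extra-eq} follows.
\end{proof}

\begin{claim}\label{later-claim}
$\dim D(F'_j)/D(F'_{j+1})\ge\dim F'_j/F'_{j+1}$ for $1\le j<s$.
\end{claim}

\begin{proof}[Proof of the claim]
Take $P=P_j$ and drop $P$ from the notation. Consider the subspaces
$$E'=F'_j/F'_{j+1}\ \sub\ E=F_j/F_{j+1}\ \sub\ Y.$$
The step is free, so Lemma \ref{step-lem}, applied to $F_j$, gives two facts. The map $v\mapsto\partial_vf|_\La$ is injective on $E$. For $v\in F_{j+1}$, the quadric $\partial_vf$ vanishes on $\La+F_j$.

\medskip

\noindent
{\bf (a)} {\it We have $\dim(E+\lan\ov\xi\ran)>\dim E'$. In particular, $E'\neq Y$.}

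If $E\neq Y$, this holds because $\xi$ is general. Suppose $E=Y$, that is, $F=F_j+(F\cap\La)$. For $a\in\La$, $v\in F_j$ and $w\in F\cap\La$, freeness gives $\partial_af(v)=0$, so
$$\partial_af(v+w)=T(a,v,w).$$
Since $q\ge1$, this expression is not identically zero. Hence for general $\xi$ there is $v\in F_j$ with $T(\cdot,v,\xi)\in Q\setminus P$. As $\dim R'<q$ and $R$ is general, we may assume that $T(\cdot,v,\xi)\notin P+R'$.

On the other hand, $T(\cdot,v',\xi)\in R'$ for $v'\in F'_j$. Also $T(\cdot,v',\xi)\in P$ for $v'\in F_{j+1}$, because $\partial_{v'}f$ vanishes on $\La+F_j$, which contains $\xi$. So $v\notin F'_j+F_{j+1}$, and $E'\ne E$.

\medskip

\noindent
{\bf (b)} {\it The map $v\mapsto\partial_vf|_{\La\cap\Sigma}$ is injective on $E'$.}

It suffices to find points $a_1,\ldots,a_{q-b}\in\La$ such that restriction to
$$(\La\cap Q^\perp)+\lan a_1,\ldots,a_{q-b}\ran$$
is injective on $E$ if $\ell\ge 2$, and on $E'$ if $\ell=1$. Indeed, in each case the space in question does not depend on $R$. There is a $b$-dimensional $R\sub Q$ with $R\cap P=0$ that vanishes at these points, and injectivity is an open condition on subspaces $R$ with $R\cap P=0$.

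If $\ell\ge2$, then $q-b\ge\kappa+1$ by the choice of $P_0$. Choose $a_1$ with $\dim K(a_1)=\kappa$. If $\partial_vf$ vanishes on $(\La\cap Q^\perp)+\lan a_1\ran$, which contains $F\cap\La$, then $v\in K(a_1)$ by \eqref{taylor2}. So the kernel on $E$ has dimension $\le\kappa$, and $\kappa$ further points of $\La$ reduce it to zero.

If $\ell=1$, let $G\sub Y$ be the space from Lemma \ref{step-lem}, applied to the closed flat $F$. Either $\dim G<q$, or $G=Y$ has dimension $q$. By (a), in both cases $\dim(G\cap E')\le q-1$. So $q-1=q-b$ points of $\La$ suffice.

\medskip

Now put $C=(\La\cap\Sigma)+F_j+\lan\xi\ran$. By (a), its codimension in $\Sigma$ is at most $r-\dim E'-1$. So $U\cap C$ is a general subspace of $C$ of dimension $\ge\dim E'$. For $v\in F'_{j+1}$ the quadric $\partial_vf$ vanishes on $C$, by the invariance under $\xi$. By (b) and Lemma \ref{general-lem}, the resulting map from $E'$ to quadrics on $U\cap C$ is injective. This proves the claim.
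\end{proof}

Since $F'_s\sub F_\infty$, inequality \eqref{cost-eq} and the two claims give
\begin{align*}
\dim F/F_\infty&\le\dim F/F'+\dim F/F_1+\dim F'_1/F'_s\\
&\le(\dim Q-\ell+1)+\ell+\dim\bigl(D(F)+QU^*\bigr).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem A}

We first prove the upper bound.

\medskip

\noindent
{\bf Case 1}. The only closed flat is $F_\infty$. Then $F_\infty$ is reached from any $\La_P$ by free steps. Apply Lemma \ref{count-lem} to each step, with $R=Q=0$ and $\dim U=r$. Summing, we get
$$\dim L_f\le r+\binom{r+1}{2}<\binom{r+2}{2}.$$

\medskip

\noindent
{\bf Case 2}. There is another closed flat. Take $F$, $Q$, $R$ and $U$ as in Proposition \ref{closed-prop}. Write $F=\La_{P_1}\cap\ldots\cap\La_{P_t}$, and consider the chain of partial intersections. It starts in codimension $r$, and each of its members $W$ satisfies $Q\sub Q(W)$. Since $R\neq0$, Lemma \ref{count-lem} applies to every step. By \eqref{q-eq}, the numbers $q$ attached to these steps add up to at most $r-\dim Q$. Therefore
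$$\codim F\le r+(r-\dim Q)+\dim S^2U^*/\bigl(D(F)+QU^*\bigr).$$
Adding the inequality of Proposition \ref{closed-prop}, we obtain
$$\dim L_f\le 2r+1+\dim S^2U^*=2r+1+\binom{r}{2}=\binom{r+2}{2}.$$

\medskip

The lower bound comes from the cubic
$$f=\sum_{0\le i<j\le r}x_ix_jy_{ij},$$
which was proposed in \cite{KP} and whose rank was found in \cite[Proposition 3.3]{PW}. Here is a short argument for completeness. For each $i<j$, the ideal generated by the $r$ variables $y_{ij}$ and $x_k$, $k\neq i,j$, contains $f$. The same is true with $y_{ij}$ replaced by $x_i$ or by $x_j$. These subspaces span all $\binom{r+2}{2}$ variables, so it remains to check that $\rk(f)\ge r$ over $\ov\k$.

The torus acting by $x_i\mapsto t_ix_i$, $y_{ij}\mapsto (t_it_j)^{-1}y_{ij}$ fixes $f$ and has distinct characters on the variables. By Borel's fixed point theorem, some $P\in\PP_f$ is spanned by variables. If $P$ omits $u$ of the $x_i$, it must contain $\binom u2\ge u-1$ of the $y_{ij}$. Hence $\dim P\ge r$. \qed

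\subsection{Restriction to general subspaces}

Flavi, Gesmundo, Oneto and Ventura \cite{FGOV} showed that, for complex cubics, the condition $\rk(f)\le2$ can be tested on a general subspace of dimension $14$. Theorem A lowers this to $10$ and gives a bound for every rank.

\begin{cor}
Let $\k$ be algebraically closed and $\dim V\ge\binom{r+3}{2}$. A cubic on $V$ has slice rank $\le r$ if and only if its restriction to a general subspace of dimension $\binom{r+3}{2}$ has slice rank $\le r$.
\end{cor}

\begin{proof}
Restriction cannot raise the slice rank. Conversely, let $\rk(f)>r$ and $\dim V>\binom{r+3}{2}$. The restriction of $f$ to a hyperplane $x=0$ can have rank $\le r$ only if $\rk(f)=r+1$ and $x\in L_f$. In that case $L_f\neq V^*$ by Theorem A. So some hyperplane section has rank $>r$. Iterating, we find a subspace of dimension $\binom{r+3}{2}$ on which the rank is $>r$, and this is an open condition.
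\end{proof}

\end{document}
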